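# The exact error exponents of generalized and distributed Santha–Vazirani sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adversary repeatedly throws dice chosen adaptively from a finite set. Each of $r\ge1$ parties sees part of every outcome, and the parties must agree on an unbiased bit without communicating. We attach to every such source an index $a\in\{0,1,2,\dots,\infty\}$, computable in polynomial time. The optimal error after $n$ throws is exponentially small if $a=0$, is $\Theta(n^{-1/(2a)})$ if $0<a<\infty$, and is bounded away from zero if $a=\infty$. For one party the polynomial rates that occur are exactly $n^{-1/2},n^{-1/6},n^{-1/14},n^{-1/30},\dots$. For two parties every rate $n^{-1/(2a)}$ occurs. We also determine the number of extractable bits per sample, and for one party we attain it with a fast extractor. The classification follows from a variational principle that holds for infinite sets of dice as well.

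## 1. Introduction

### The model

A *source* consists of a finite set $\Omega$ of faces, maps $\pi_1,\dots,\pi_r$ defined on $\Omega$, and a nonempty compact set $\mathcal D$ of distributions on $\Omega$, called *dice*. Every face has positive probability under some die. The source is *finite* if $\mathcal D$ is finite.

At time $t$, an adversary chooses $d_t\in\mathcal D$ as a function of $F_1,\dots,F_{t-1}$. Then $F_t$ is drawn from $d_t$, and party $i$ sees $\pi_i(F_t)$.

An *extractor* is a tuple $(f_1,\dots,f_r)$, where $f_i\in\{0,1\}^m$ is a function of the first $n$ observations of party $i$. Its *error* is the supremum, over adversaries, of the total variation distance between $(f_1,\dots,f_r)$ and $(U,\dots,U)$, with $U$ uniform. An extractor applied to a later block of samples keeps its guarantee conditionally on every earlier history.

Let $\varepsilon_n$ be the least error for one output bit and $n$ samples. The source is *extractable* if $\varepsilon_n\to0$. Let $N(m,\varepsilon)$ be the least number of samples giving $m$ bits with error at most $\varepsilon$, and put $N(\varepsilon)=N(1,\varepsilon)$. Logarithms are binary. Implied constants may depend on the source unless they are called absolute.

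### Previous results

Santha and Vazirani [SV] proved that extraction is impossible when the dice are two differently biased coins. Beigi, Etesami and Gohari [BEG] introduced the cases $r=1$ (*generalized* SV sources) and $r=2$ (*distributed* SV sources). They characterized extractability under a nondegeneracy assumption. Under that assumption, two parties can extract exactly when they can extract from their common part. This extends the results of Gács–Körner [GK] and Witsenhausen [W] for a single die.

For finite sources with $r=1$, the strongest results I know are those of Beigi, Bogdanov, Etesami and Guo [BBEG]:

- Extractability is characterized by a condition decidable in coNP.
- An extractable source has either $N(\varepsilon)=O(\log(1/\varepsilon))$ or
$$\Omega(\varepsilon^{-2})\le N(\varepsilon)\le \varepsilon^{-O(2^{|\mathcal D|})}.$$
- In the first case, $m$ bits can be extracted from $n=O(m+\log(1/\varepsilon))$ samples in time $\min\{O(nm2^m),n^{O(|\Omega|)}\}$.
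- The limiting error $\inf_n\varepsilon_n$ lies between $\Omega(\rho)$ and $O(\sqrt\rho)$, where $\rho$ is the mean–variance ratio defined in Corollary 5.

They ask whether $\varepsilon^{-2}$ is ever attained, whether the exponential dependence on $|\mathcal D|$ is necessary, whether the running time can be improved, and whether the gap in $\rho$ can be narrowed. We answer all four questions. Our classification also covers any number of parties and needs no nondegeneracy assumption.

### The index

Let $\Psi$ be the vector space of tuples $\psi=(\psi_1,\dots,\psi_r)$ in which $\psi_i:\Omega\to\mathbb R$ depends only on $\pi_i(\omega)$. Say that $\psi$ *agrees on* a die $d$ if $\psi_1=\dots=\psi_r$ on $\operatorname{supp}d$. Say that it is *balanced on* $d$ if $\mathbb E_d\psi_i=0$ for all $i$.

For a finite source, we assign *levels* $a_d$ to the dice in stages $j=0,1,2,\dots$. At stage $j$, a die without a level counts as having $a_d\ge j$. Define
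$$
W_j=\{\psi\in\Psi:\ \psi\text{ agrees on every }d\text{ with }a_d\ge j,\text{ and is balanced on every }d\text{ with }2a_d\ge j\}.
$$
Give level $j$ to each unassigned die $d$ for which some $\psi\in W_j$ has $\psi_1\not\equiv0$ on $\operatorname{supp}d$. Dice that are never assigned have level $\infty$. The **index** of the source is $a=\max_d a_d$.

### New results

**Theorem 1 (classification).** For every finite source, with any number of parties,
$$
\varepsilon_n\le 2^{-\Omega(n)}\ \text{ if }a=0,\qquad
\varepsilon_n=\Theta\big(n^{-1/(2a)}\big)\ \text{ if }0<a<\infty,\qquad
\varepsilon_n=\Theta(1)\ \text{ if }a=\infty .
$$
For rational dice, $a$ is computable in polynomial time.

**Theorem 2 (the possible exponents).** For $r=1$, the finite indices that occur are exactly $2^k-1$ for $k\ge0$. Among extractable one-party sources with at most $q\ge3$ dice, the largest exponent $2a$ in $N(\varepsilon)=\Theta(\varepsilon^{-2a})$ is exactly $2^{\lceil q/2\rceil}-2$. For every $r\ge2$, every nonnegative integer occurs as an index.

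For example, [BBEG] place the sample complexity of the dice
$$(\tfrac12,\tfrac12,0,0),\quad(\tfrac14,\tfrac1{12},\tfrac13,\tfrac13),\quad(\tfrac1{12},\tfrac14,\tfrac13,\tfrac13)$$
between $\varepsilon^{-2}$ and $\varepsilon^{-7}$. The levels are $1,0,0$, so the answer is $\Theta(\varepsilon^{-2})$.

Join two faces if some party cannot distinguish them. The *common part* $C(\omega)$ is the connected component of $\omega$, and every party can compute it. Let $H_*$ be the minimum over dice of the Shannon entropy of $C$. The *capacity* is the supremum of the rates $m/n$ achievable as $n\to\infty$ with error tending to zero.

**Theorem 3 (many bits).** Consider a finite source with $a<\infty$.

1. Its capacity is $H_*$.
2. If $r=1$, then for all $m\ge1$ and $0<\varepsilon\le1/4$, one can extract $m$ bits with error $\varepsilon$ from
$$n=\frac m{H_*}+O\Big(\sqrt{m\log(1/\varepsilon)}+\log(1/\varepsilon)+\varepsilon^{-2a}\Big)$$
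samples. For rational dice the running time is $O(n\log^c(n/\varepsilon))$, with $c$ absolute. If also $a\ge1$, then $N(m,\varepsilon)=\Theta(m+\varepsilon^{-2a})$.

So the common part determines the capacity of an extractable source. It does not determine extractability: Section 5 gives extractable sources whose common part the adversary can hold constant.

Our main tool is a formula involving a single throw. For $0<\eta\le1$, put $h_\eta(x)=\min(x^2/\eta,|x|)$ and
$$
g_\eta(\psi,d)=\mathbb E_d\psi_1^2-\frac1\eta\sum_{i=1}^r\Big(|\mathbb E_d\psi_i|+\mathbb E_d\,h_\eta(\psi_i-\psi_1)\Big),
$$
$$
V(\eta)=\sup_{\psi\in\Psi,\ \|\psi\|_\infty\le1}\ \min_{d\in\mathcal D}\,g_\eta(\psi,d).
$$
The function $V$ is nondecreasing and takes values in $[0,1]$. We use the convention $1/0=\infty$.

**Theorem 4 (variational principle).** Let $\eta_0=1/120$. There is an absolute constant $K$ such that every source, finite or not, satisfies
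$$
N\Big(\frac{\eta}{400r}\Big)\ge\frac1{8V(\eta)}\quad(\eta\le1),
\qquad
N(Kr\eta)\le K\sum_{j\ge0:\ 2^j\eta\le\eta_0}\frac1{V(2^j\eta)}\quad(\eta\le\eta_0).
$$
In particular, a source is extractable if and only if $V(\eta)>0$ for all $\eta$.

**Corollary 5.**

1. For a finite one-party source, let $\rho$ be the infimum of the $\eta\le1$ for which some $\psi\in\Psi$ with $\|\psi\|_\infty\le1$ satisfies $|\mathbb E_d\psi|<\eta\operatorname{Var}_d\psi$ for every die. Put $\rho=1$ if there is no such $\eta$. Then $\inf_n\varepsilon_n=\Theta(\rho)$, with absolute constants.
2. If $\mathcal D$ is semialgebraic, then $\varepsilon_n$ is at most $2^{-\Omega(n)}$, or is $\Theta(n^{-\gamma})$ for a rational $\gamma>0$, or is $\Theta(1)$.

Part 2 covers, for example, a fixed finite-dimensional quantum measurement applied to adversarially prepared states.

### Ideas and credit

Each party runs a random walk towards $\pm1$. If a die causes steps of size $\varepsilon^{a_d}$, it can be thrown about $\varepsilon^{-2a_d}$ times before the walk ends. Biases add linearly, so the bias per step must be $O(\varepsilon^{2a_d+1})$. Disagreements add in quadrature, so the disagreement per step must be $O(\varepsilon^{a_d+1})$. These are the two constraints defining $W_j$.

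Martingale extractors and backward induction are used in [BEG] and [BBEG]. Our walk is a smooth version of one in [BBEG]. For $r=1$, the lower bound in Theorem 4 is essentially their mean–variance divergence bound. The new ingredients are an upper bound that matches it, the treatment of disagreement in both bounds, and the exact order of $V$.

## 2. The lower bound in Theorem 4

Fix a one-bit extractor with $n$ samples and error at most $\varepsilon=\eta/(400r)$. Define functions of party $i$'s observations by
$$
X^i_n=f_i,\qquad X^i_{t-1}(y)=\max_{d\in\mathcal D}\ \mathbb E_{\omega\sim d}\,X^i_t(y,\pi_i(\omega)).
$$
Some adversary attains $\mathbb Ef_i=X^i_0$, so $|X_0^i-\frac12|\le\varepsilon$.

Given a history before time $t$ in which party $i$ has seen $y_i$, put
$$\psi^t_i(\omega)=X^i_t(y_i,\pi_i(\omega))-X^i_{t-1}(y_i).$$
Then $\psi^t\in\Psi$, $\|\psi^t\|_\infty\le1$, and $\mathbb E_d\psi_i^t\le0$ for every die.

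Our adversary chooses a die $d_t$ with $g_\eta(\psi^t,d_t)\le V(\eta)$. We estimate the three terms of $g_\eta$ along the resulting process.

**Bias.** The conditional drifts all have the same sign, so
$$
\mathbb E\sum_{t=1}^n|\mathbb E_{d_t}\psi^t_i|=X_0^i-\mathbb Ef_i\le2\varepsilon. \tag{1}
$$

**Disagreement.** Let $\Delta^i_t=X^i_t-X^1_t$. We have $\mathbb E|\Delta^i_n|\le\varepsilon$. By (1), the absolute conditional drifts of $\Delta^i$ have expected sum at most $4\varepsilon$.

Let $\tau$ be the first $t\ge0$ with $\max_i|\Delta^i_t|>\eta$, or $n$ if there is none. Then
$$\Delta^i_\tau=\mathbb E\Big[\Delta^i_n-\sum_{t>\tau}\mathbb E_{d_t}(\psi_i^t-\psi_1^t)\ \Big|\ F_1,\dots,F_\tau\Big].$$
Together with Markov's inequality, this gives
$$
\mathbb E|\Delta^i_\tau|\le5\varepsilon,\qquad \Pr[\tau<n]\le5r\varepsilon/\eta. \tag{2}
$$

Let $\phi(x)=x^2/(4\eta)$ for $|x|\le2\eta$, and $\phi(x)=|x|-\eta$ otherwise. This function is convex, with $0\le\phi(x)\le|x|$ and $|\phi'|\le1$. For $|x|\le\eta$ and every $y$,
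$$\phi(x+y)-\phi(x)-\phi'(x)y\ge\tfrac14h_\eta(y).$$
Indeed, equality holds for $|y|\le\eta$, and convexity in $y$ gives the remaining case.

Apply this with $x=\Delta^i_{t-1}$ and $y=\Delta^i_t-\Delta^i_{t-1}$, and sum over $t\le\tau$. The event $\{t\le\tau\}$ is determined before time $t$, so
$$
\mathbb E\sum_{t\le\tau}\mathbb E_{d_t}h_\eta(\psi^t_i-\psi^t_1)\le4\big(\mathbb E\phi(\Delta_\tau^i)+4\varepsilon\big)\le36\varepsilon. \tag{3}
$$

**Movement.** The quantity $(X^1_t-\frac12)^2$ starts at a value at most $\varepsilon$ and equals $\frac14$ at time $n$. Its conditional expected increment is at most $\mathbb E_{d_t}(\psi_1^t)^2+|\mathbb E_{d_t}\psi_1^t|$. By (1) and (2),
$$
\mathbb E\sum_{t\le\tau}\mathbb E_{d_t}(\psi^t_1)^2\ge\frac14\Big(1-\frac{5r\varepsilon}\eta\Big)-3\varepsilon. \tag{4}
$$

Combining (1), (3) and (4),
$$
nV(\eta)\ \ge\ \mathbb E\sum_{t\le\tau}g_\eta(\psi^t,d_t)\ \ge\ \frac14-\frac{43r\varepsilon}{\eta}\ \ge\ \frac18. \qquad\blacksquare
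$$

## 3. The upper bound in Theorem 4

All constants in this section are absolute. Party $i$ keeps a number $z_i\in(-1,1)$. Given a tuple $\psi$ with $\|\psi\|_\infty\le1$ and a new sample $F$, it updates
$$
z_i'=z_i+(1-z_i^2)\,\psi_i(F)/10. \tag{5}
$$
For each $F$, this is an increasing bijection of $[-1,1]$. Put $u_i=\sqrt{1-z_i^2}$.

**Lemma 6.** Let $\eta\le\eta_0$. Suppose $F\sim d$ and $g_\eta(\psi,d)\ge0$. Put $v=\mathbb E_d\psi_1^2$, and let $w_i=(z_1-z_i,\ \eta u_1)\in\mathbb R^2$. Then, with $|\cdot|$ the Euclidean norm,

- (a) $\mathbb Eu_i'\le(1-v/1200)\,u_i$;
- (b) $|\mathbb Ez_i'-z_i|\le\eta v u_i$;
- (c) $\mathbb E|w_i'|\le|w_i|+4\eta v(u_1+u_i)$.

*Proof.* The hypothesis gives
$$|\mathbb E_d\psi_i|\le\eta v,\qquad \mathbb E_dh_\eta(\psi_i-\psi_1)\le\eta v.$$
The first inequality implies (b). Since $h_\eta(x)\ge x^2/2$ on $[-2,2]$, the second gives $\mathbb E_d(\psi_i-\psi_1)^2\le v/60$. Hence $v/2\le\mathbb E_d\psi_i^2\le2v$.

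Write $x_i=\psi_i(F)/10$. Multiplying out $(1-z_i')(1+z_i')$ shows that
$$
\frac{u_i'}{u_i}=\sqrt{(1-z_ix_i)^2-x_i^2}=1-z_ix_i-\kappa x_i^2,
$$
where $\kappa=(1-z_ix_i+u_i'/u_i)^{-1}\in[\frac13,1]$. Therefore
$$\mathbb Eu_i'/u_i\le1+\eta v/10-v/600\le 1-v/1200,$$
which is (a). The same identity gives
$$
|u_i'/u_i-1|\le2|x_i|,\qquad|\mathbb Eu_i'-u_i|\le vu_i. \tag{6}
$$

For (c), write $w=w_i$, $\Delta=z_1-z_i$ and $u=u_1$. Define
$$R(y)=|w+y|-|w|-\langle w/|w|,\,y\rangle .$$
The function $R$ is convex. If $y_\perp$ is the component of $y$ orthogonal to $w$, then
$$
R(y)\le\min\Big(2|y|,\frac{|y|^2}{2|w|}\Big)\ \text{ always},\qquad
R(y)\le\frac{|y_\perp|^2}{|w|}\ \text{ if }|y|\le\frac{|w|}2. \tag{7}
$$
These follow from the triangle inequality and from $\sqrt{s^2+b}\le s+b/(2s)$ for $s>0$.

By (5), we have $w'-w=A+B$ with $A=(\alpha\Delta,\ \beta\eta u)$ and $B=(\xi,0)$, where
$$\alpha=-(z_1+z_i)x_i,\qquad \beta=u'/u-1,\qquad \xi=u^2(x_1-x_i).$$
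Here $|\alpha|\le|\psi_i|/5$ and $|\beta|\le|\psi_1|/5$. Thus $|2A|\le|w|/2$ and $\mathbb E(\alpha-\beta)^2\le6v/25$. Also
$$|A_\perp|=|\alpha-\beta|\,|\Delta|\,\eta u/|w|\le|\alpha-\beta|\,\eta u .$$
Using convexity, (7), and $|w|\ge\eta u$, we get
$$
R(A+B)\le\tfrac12R(2A)+\tfrac12R(2B)\le2(\alpha-\beta)^2\eta u+u\,h_\eta(\psi_i-\psi_1).
$$
The right side has expectation at most $2\eta vu$. By (b) and (6), the linear term is at most
$$|\mathbb E(w'-w)|\le\eta v(u_1+u_i)+\eta vu_1.$$
Adding the two bounds proves (c). ∎

**The extractor.** We may assume $V(\eta)>0$. All parties start at the same point $z\in(-1,1)$. Let $\eta_j=2^j\eta$, and let $J$ be the largest $j$ with $\eta_j\le\eta_0$.

In phase $j=0,\dots,J$, choose $\psi$ with $\min_dg_{\eta_j}(\psi,d)\ge V(\eta_j)/2$, and apply (5) for $\lceil4800/V(\eta_j)\rceil$ steps. At the end, each party outputs $\operatorname{sgn}z_i$, with $\operatorname{sgn}0=1$. The number of samples is as claimed.

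**Analysis.** Fix any adversary. In phase $j$, every die has $v\ge V(\eta_j)/2$. By (a), the phase multiplies $\mathbb Eu_i$ by at most $e^{-2}<1/4$. So $\mathbb Eu_i\le4^{-j}$ at the start of phase $j$. Telescoping (a) also gives
$$\sum_{\text{steps of phase }j}\mathbb E[vu_i]\le1200\cdot4^{-j}.$$

By (b), phase $j$ changes $\mathbb Ez_i$ by $O(\eta_j4^{-j})=O(\eta2^{-j})$. Within the phase we have
$$|z_1-z_i|\le|w_i|\le|z_1-z_i|+\eta_ju_1,$$
so (c) shows that it increases $\mathbb E|z_1-z_i|$ by $O(\eta2^{-j})$. After the last phase,
$$\mathbb E|\operatorname{sgn}z_i-z_i|\le\mathbb Eu_i\le4^{-J-1}\le\eta/\eta_0 .$$
Summing over the phases yields
$$
\Pr[\operatorname{sgn}z_1=1]=\frac{1+z}2+O(\eta),\qquad\Pr[\operatorname{sgn}z_i\ne\operatorname{sgn}z_1]=O(\eta). \tag{8}
$$
Taking $z=0$ gives error $O(r\eta)$ and completes the proof of Theorem 4. ∎

**Proof of Corollary 5.** For part 1, a function with $|\mathbb E_d\psi|<\eta\operatorname{Var}_d\psi$ for all $d$ shows that $V(\eta)>0$. Conversely, suppose $V(\eta)>0$ with $\eta\le\frac12$. Then some $\psi$ has $|\mathbb E_d\psi|<\eta\,\mathbb E_d\psi^2$ for all $d$. This forces $\operatorname{Var}_d\psi\ge\mathbb E_d\psi^2/2$, so $\rho\le2\eta$. Theorem 4 now gives both bounds; the upper bound is trivial when $\rho\ge\eta_0$.

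For part 2, $V$ is semialgebraic by the Tarski–Seidenberg theorem. Near $0^+$, a bounded semialgebraic function either vanishes identically or is asymptotic to $c\eta^\alpha$ with $c\neq0$ and $\alpha\ge0$ rational [BCR]. If $V$ vanishes, the source is not extractable. Otherwise Theorem 4 gives $N(\varepsilon)=O(\log(1/\varepsilon))$ when $\alpha=0$, and $N(\varepsilon)=\Theta(\varepsilon^{-\alpha})$ when $\alpha>0$. ∎

## 4. Proof of Theorem 1

**Lemma 7.** For a finite source, $V(\eta)=\Theta(\eta^{2a})$ if $a<\infty$. If $a=\infty$, then $V(\eta)=0$ for all sufficiently small $\eta$.

*Proof. Lower bound.* Suppose $a<\infty$. For each $j\le a$, choose $\psi^{(j)}\in W_j$ whose first component is not identically zero on the support of any die of level $j$. This is possible because a real vector space is not a finite union of proper subspaces. Scale these tuples so that $\sum_j\|\psi^{(j)}\|_\infty\le1$. For small $x>0$, put
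$$\psi=\sum_{j=0}^a x^j\psi^{(j)} .$$

Fix a die $d$. The definition of the levels gives three facts.

- On $\operatorname{supp}d$, the function $\psi_1^{(j)}$ vanishes for $j<a_d$ but not for $j=a_d$. So $\mathbb E_d\psi_1^2\ge cx^{2a_d}$ for a constant $c>0$.
- The tuple $\psi^{(j)}$ is balanced on $d$ for $j\le2a_d$. So $|\mathbb E_d\psi_i|=O(x^{2a_d+1})$.
- The tuple $\psi^{(j)}$ agrees on $d$ for $j\le a_d$. So $\mathbb E_dh_\eta(\psi_i-\psi_1)=O(x^{2a_d+2}/\eta)$.

Hence
$$g_\eta(\psi,d)\ge x^{2a_d}\big(c-O(x/\eta)-O(x^2/\eta^2)\big).$$
Taking $x$ to be a sufficiently small constant times $\eta$ gives $V(\eta)=\Omega(\eta^{2a})$.

*Upper bound.* It suffices to consider $\psi$ with $\|\psi\|_\infty\le1$ and $g_\eta(\psi,d)\ge0$ for every $d$. Let $s_d=\max_{\operatorname{supp}d}|\psi_1|$, and let $p$ be the least nonzero probability in any die. On $\operatorname{supp}d$ we have $h_\eta(\psi_i-\psi_1)\le\eta s_d^2/p$. Therefore
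$$
|\mathbb E_d\psi_i|\le\eta s_d^2,\qquad |\psi_i-\psi_1|\le\eta s_d/p\ \text{ on }\operatorname{supp}d. \tag{9}
$$

We claim that for each fixed $j$ and every die,
$$s_d=O(\eta^{\min(a_d,j)}). \tag{10}$$
This is trivial for $j=0$. Assume it for $j$. The space $W_j$ is the common kernel of two kinds of linear forms:

- $\psi_i(\omega)-\psi_1(\omega)$, where $\omega\in\operatorname{supp}d$ and $a_d\ge j$;
- $\mathbb E_d\psi_i$, where $2a_d\ge j$.

By (9) and (10), each of these is $O(\eta^{j+1})$ at our $\psi$. For the second kind, we use $2\min(a_d,j)\ge j$.

Now let $a_d>j$ and $\omega\in\operatorname{supp}d$. The form $\psi\mapsto\psi_1(\omega)$ vanishes on $W_j$, so it is a fixed linear combination of the forms above. Thus $s_d=O(\eta^{j+1})$, which proves (10) for $j+1$.

If $a<\infty$, a die of level $a$ has $g_\eta(\psi,d)\le s_d^2=O(\eta^{2a})$, as required.

If $a=\infty$, take $j$ larger than twice every finite level. The forms defining $W_j$ then involve only dice of level $\infty$. Let $s$ be the largest $s_d$ among those dice. By (9), all the forms are $O(\eta s)$, and the same linear-combination argument gives $s=O(\eta s)$. For small $\eta$ this forces $s=0$, so $V(\eta)=0$. ∎

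Theorem 4 and Lemma 7 give $N(\varepsilon)=O(\log(1/\varepsilon))$ for $a=0$, and non-extractability for $a=\infty$. For $0<a<\infty$, the sum in Theorem 4 is geometric, so $N(\varepsilon)=\Theta(\varepsilon^{-2a})$. These are the stated error rates.

To compute $a$, observe that a level $j\ge1$ can be assigned only if $W_j\ne W_{j-1}$. This requires
$$j=a_d+1\quad\text{or}\quad j=2a_d+1 \tag{11}$$
for a previously assigned die $d$. So we need to examine at most $2|\mathcal D|+1$ stages, whose numbers have $O(|\mathcal D|)$ bits. Each stage is a Gaussian elimination on the input data. ∎

## 5. Proof of Theorem 2

**One party.** Agreement is vacuous, so only the second alternative in (11) can occur. Hence every finite level has the form $2^k-1$, and if that level is occupied then so is $2^i-1$ for each $i<k$.

Put $\mathcal D_i=\{d:a_d\ge2^i-1\}$. Then $W_{2^i-1}$ consists of the functions balanced on $\mathcal D_i$. The set $\mathcal D_{i+1}$ consists of the dice in $\mathcal D_i$ on whose supports all these functions vanish.

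To realize the index $2^k-1$, take faces $(\ell,\pm)$ for $0\le\ell\le k$, fully observed. Let $c_\ell$ be uniform on the two faces $(\ell,\pm)$. There is one die of type $k$, namely $c_k$. For each $\ell<k$ there are two dice of type $\ell$:
$$d_\ell^\pm=\tfrac12c_\ell+\tfrac12\delta_{(\ell+1,\pm)} .$$

Suppose $\mathbb E_{c_{\ell+1}}\psi=0$ and $\psi$ is balanced on both $d_\ell^\pm$. Then $\psi(\ell+1,+)=\psi(\ell+1,-)$. Both values are therefore zero, and $\mathbb E_{c_\ell}\psi=0$. By downward induction, a function balanced on all dice of type at least $\ell$ vanishes on the supports of all dice of type greater than $\ell$.

On the other hand, the function equal to $\pm1$ at $(\ell,\pm)$ and zero elsewhere is balanced on all dice of type at least $\ell$. So dice of type $\ell$ have level $2^\ell-1$. This gives index $2^k-1$ with $2k+1$ dice.

Fewer dice cannot suffice. Suppose a source of index $2^k-1$ had $\mathcal D_i\setminus\mathcal D_{i+1}=\{d\}$ for some $i<k$. Some function balanced on $\mathcal D_i$ is nonzero at an observation $y$ that $d$ can produce. No die of $\mathcal D_{i+1}$ can produce $y$, since that function vanishes on their supports.

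Every function balanced on $\mathcal D_{i+1}$ can therefore be changed at $y$ alone to become balanced on $\mathcal D_i$. So it vanishes on the supports of $\mathcal D_{i+1}$. Then level $2^{i+1}-1$ is empty, a contradiction.

Thus at least $2k+1$ dice are needed. With $q$ dice, the largest $k$ is $\lceil q/2\rceil-1$, giving $2a=2^{\lceil q/2\rceil}-2$.

**Two parties.** The faces are $(\ell,\sigma,\sigma')$ with type $0\le\ell\le k$ and signs $\sigma,\sigma'$, where $\sigma=\sigma'$ if $\ell=0$. The parties see $(\ell,\sigma)$ and $(\ell,\sigma')$ respectively. Let $c_\ell$ produce type $\ell$ with a common fair sign, and let $b_\ell$ produce type $\ell$ with independent fair signs. The dice are
$$e_k=c_k,\qquad e_\ell=\tfrac12c_\ell+\tfrac12b_{\ell+1}\quad(\ell<k).$$

Suppose the unassigned dice at stage $\ell$ are $e_\ell,\dots,e_k$. A tuple in $W_\ell$ agrees on all four faces of each type greater than $\ell$, so it is constant on each such type. Balance on $e_k,e_{k-1},\dots,e_{\ell+1}$ forces these constants to be zero.

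The tuple equal to $(\sigma,\sigma')$ on type $\ell$ and zero elsewhere lies in $W_\ell$. Hence exactly $e_\ell$ receives level $\ell$, and the index is $k$. Duplicating a party handles $r>2$. ∎

For $k\ge1$, the common part in the last example is constant under $e_k$. Nothing can be extracted from the common part, yet the parties can agree on a bit with error $\Theta(n^{-1/(2k)})$.

## 6. Proof of Theorem 3

We extract a short seed from the last samples and use it to hash the earlier ones. This is block-source extraction in the style of Nisan and Zuckerman [NZ]. We use two standard results.

- **Leftover hashing** [ILL]. Let a bit string $Y$ have min-entropy at least $k+2L$, and let $T$ be an independent uniform Toeplitz matrix over $\mathbb F_2$ with $k$ rows. Then $(T,TY)$ is $2^{-L}$-close to uniform.
- **Margulis–Gabber–Galil expanders** [HLW, Section 8]. For every $M$, there are eight explicit affine permutations of $\mathbb Z_M^2$ whose averaging operator has norm at most $5\sqrt2/8<0.89$ on mean-zero functions.

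### The seed

For any $r$, extracting bits one at a time gives
$$N(\ell,\varepsilon)\le\ell\,N(\varepsilon/\ell)=\operatorname{poly}(\ell/\varepsilon). \tag{12}$$
For one party we can do much better.

**Lemma 8.** If $r=1$ and $a<\infty$, then $N(\ell,\varepsilon)=O(\ell+\log(1/\varepsilon)+\varepsilon^{-2a})$.

*Proof. Case $a=0$.* Let $M=2^\ell$. Consider the walks of Section 3 started at the points $-1+2k/M$ for $0\le k\le M$, all driven by the same samples. The endpoints $\pm1$ are fixed and (5) is increasing. So the final signs are nondecreasing in $k$, from $-1$ to $+1$.

Output the least $k$ whose final sign is $+1$. By (8), the output is at most $k$ with probability $k/M+O(\eta)$. It is therefore $O(M\eta)$-close to uniform on $\{1,\dots,M\}$. Taking $\eta=\Theta(\varepsilon/M)$ uses $O(\ell+\log(1/\varepsilon))$ samples. Binary search finds the output with $\ell$ runs of the walk. (This construction resembles Horstein's feedback scheme [Ho].)

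*Case $a\ge1$.* We may assume $\ell$ is even. We walk for $T$ steps on the expander with $2^\ell$ vertices, starting at a fixed vertex, and output the endpoint. Walks driven by weak sources are used for condensing in [DMOZ]. Here the point is that only the last few steps need to be very accurate.

For step $t$, extract three bits, each with error $\delta_t/24$. This costs $O(\delta_t^{-2a})$ samples. Conditionally on the past, each of the eight permutations is chosen with probability in $[(1-\delta_t)/8,(1+\delta_t)/8]$.

Let $p_t$ be the density of the position relative to the uniform measure, and let $P$ be the averaging operator. Then $|p_t-Pp_{t-1}|\le\delta_tPp_{t-1}$ pointwise. If $\delta_t\le0.01$, the norm $E_t=\|p_t-1\|_2$ satisfies
$$E_t\le0.89E_{t-1}+\delta_t(1+E_{t-1})\le0.9E_{t-1}+\delta_t .$$
Choose $\delta_{T-j}=\min(0.01,\ 1.05^j\varepsilon/20)$. Then
$$E_T\le0.9^T2^{\ell/2}+\frac{\varepsilon}{20}\sum_{j\ge0}0.945^j\le2\varepsilon$$
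for some $T=O(\ell+\log(1/\varepsilon))$. The error is at most $E_T/2\le\varepsilon$. The number of samples is $O(\sum_t\delta_t^{-2a})=O(T+\varepsilon^{-2a})$. ∎

### Stretching the seed

**Lemma 9.** Suppose $H_*>0$ and $\varepsilon\le1/4$. For any $r$, there is $\ell_0=O(\log(m/\varepsilon))$ such that
$$N(m,O(\varepsilon))\le N(\ell_0,\varepsilon)+m/H_*+O\big(\sqrt{m\log(1/\varepsilon)}\big).$$

*Proof.* Write $C_t=C(F_t)$, encoded with $b=\lceil\log|\Omega|\rceil$ bits. Fix an adversary. Let $q_t$ be the law of $C_t$ given $C_1,\dots,C_{t-1}$, and put $Y_t=-\log q_t(C_t)\ge0$.

The law $q_t$ is a mixture of the laws of $C$ under the dice. By concavity of entropy, the conditional mean of $Y_t$ is at least $H_*$. Its conditional second moment is at most a constant $Q$ depending only on $|\Omega|$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
$$\mathbb E[e^{-sY_t}\mid C_1,\dots,C_{t-1}]\le e^{-sH_*+s^2Q/2}\qquad(s\ge0).$$

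Consider a block of $B$ samples, conditioned on all earlier common parts, and let $L\ge1$. The Chernoff bound shows that the sum of the $Y_t$ over the block is at least $BH_*-\sqrt{2BQL}$, except with probability $2^{-L}$. So the block's common part is $2^{-L}$-close to having min-entropy $BH_*-\sqrt{2BQL}-1$. By leftover hashing, a random Toeplitz matrix extracts any number
$$k\le BH_*-\sqrt{2BQL}-1-2L \tag{13}$$
of bits from it with error $2\cdot2^{-L}$, jointly with the matrix.

Let $K_1=\sqrt{2Q}+3$, and let $\ell_0=\lceil K_2\log(m/\varepsilon)\rceil$ for a large constant $K_2$. If $\ell_0\ge m$, truncate the seed. Otherwise, as long as $\ell_j<m$, define
$$
k_j=\min\Big(m-\ell_j,\Big\lfloor\frac{H_*\ell_j}{4b}\Big\rfloor\Big),\qquad \ell_{j+1}=\ell_j+k_j,
$$
$$
L_j=\log\frac m{\varepsilon\ell_j},\qquad B_j=\Big\lceil\frac{k_j+K_1\sqrt{\ell_jL_j}}{H_*}\Big\rceil .
$$
We have $1\le L_j\le\ell_j/K_2$. For large $K_2$ it follows that $B_j\le\ell_j/(2b)$. Then (13) holds for $(k_j,B_j,L_j)$, and $\ell_j$ bits suffice to specify a $k_j\times bB_j$ Toeplitz matrix.

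Place blocks of lengths $B_j$ in time in decreasing order of $j$, and place the samples for the $\ell_0$-bit seed last. At a cost of $\varepsilon$ in error, we may regard the seed as common, uniform, and independent of all the blocks.

For $j=0,1,\dots$, use the current $\ell_j$-bit string to hash the common part of block $j$, and append the resulting $k_j$ bits. Suppose the current string is uniform and independent of the common parts of blocks $j,j+1,\dots$. Then the new string is within $2\cdot2^{-L_j}$ of being uniform and independent of the common parts of blocks $j+1,j+2,\dots$. These errors add.

The lengths $\ell_j<m$ grow geometrically, so the total error is at most $\varepsilon+2\sum_j\varepsilon\ell_j/m=O(\varepsilon)$. For the same reason,
$$\sum_jB_j\le\frac m{H_*}+O\Big(\sum_j\sqrt{\ell_jL_j}\Big)=\frac m{H_*}+O\big(\sqrt{m\log(1/\varepsilon)}\big).\qquad\blacksquare$$

### Proof of part 2

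An extractable one-party source has $H_*>0$, since otherwise some die makes the observations constant. Lemmas 8 and 9 give the stated sample bound. For $a\ge1$, the matching lower bound follows from $N(m,\varepsilon)\ge N(\varepsilon)$ and the counting bound $|\Omega|^n\ge\frac34\,2^m$.

For the running time, take the parameters $\eta$ to be powers of two. With rational dice, the functions in Lemma 7 can be chosen rational, with $O(\log(1/\eta))$ bits.

After each update (5), round towards zero to a dyadic grid of mesh $\mu=\Theta((\eta/n)^2)$. Rounding preserves monotonicity. It changes $z$ by at most $\mu$ and $u$ by at most $\sqrt{2\mu}$. Its total contribution to (8) is therefore $O(n\sqrt\mu)=O(\eta)$.

All numbers and expander vertices used for the seed have $O(\log(n/\varepsilon))$ bits, and each seed sample is processed at most $\ell_0$ times. The Toeplitz products take total time $n\operatorname{polylog}n$ by fast polynomial multiplication. This gives the stated time bound.

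### Proof of part 1

If $H_*>0$, apply (12) and Lemma 9 with $\varepsilon=1/\log m$. This uses $m/H_*+o(m)$ samples. So the capacity is at least $H_*$, which is also trivially true when $H_*=0$.

For the converse, take an extractor with $m$ output bits and error $\varepsilon$. Let $F_1,\dots,F_n$ be independent throws of a die attaining $H_*$. Write $S=f_1$ and $\mathbf C=(C_1,\dots,C_n)$, and let $F_{-t}$ denote all samples except $F_t$. Let $\mathsf H$ denote entropy, and let $p$ be the least nonzero probability in any die.

For any position $t$ and face $\omega$, the adversary can switch at time $t$ alone to a die giving $\omega$ probability at least $p$. By a union bound over $\omega$, with probability at least $1-|\Omega|\varepsilon/p$ over $F_{-t}$, the parties agree whichever face is put in position $t$.

For such $F_{-t}$, the output is a function of $\pi_i(F_t)$ for every $i$. It is therefore a function of $C_t$. For any other $F_{-t}$, it takes at most $|\Omega|$ values. Hence
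$$\mathsf H(S\mid F_{-t},C_t)=O(\varepsilon).$$
The samples are independent given $\mathbf C$, so
$$
\mathsf H(S\mid\mathbf C)=\sum_tI(S;F_t\mid\mathbf C,F_1,\dots,F_{t-1})\le\sum_tI(S;F_t\mid\mathbf C,F_{-t})=O(\varepsilon n).
$$
Since $S$ is $\varepsilon$-close to uniform, Fano's inequality gives
$$(1-\varepsilon)m-1\le\mathsf H(S)\le\mathsf H(\mathbf C)+\mathsf H(S\mid\mathbf C)\le nH_*+O(\varepsilon n).$$
Letting $n\to\infty$ and $\varepsilon\to0$ shows that the capacity is at most $H_*$. ∎

## 7. Remaining questions

For $r\ge2$ we have determined the one-bit error rate and the capacity, but not the joint dependence of $N(m,\varepsilon)$ on both parameters. Also, the adversary of Section 2 is not computationally efficient. I do not know whether an efficient adversary can force the same exponents.

## References

- [BBEG] S. Beigi, A. Bogdanov, O. Etesami, S. Guo. *Complete classification of generalized Santha–Vazirani sources.* arXiv:1709.03053. Conference version: *Optimal deterministic extractors for generalized Santha–Vazirani sources*, RANDOM 2018.
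- [BCR] J. Bochnak, M. Coste, M.-F. Roy. *Real Algebraic Geometry.* Springer, 1998.
- [BEG] S. Beigi, O. Etesami, A. Gohari. *Deterministic randomness extraction from generalized and distributed Santha–Vazirani sources.* SIAM J. Comput. 46 (2017). arXiv:1412.6641.
- [DMOZ] D. Doron, D. Moshkovitz, J. Oh, D. Zuckerman. *Almost Chor–Goldreich sources and adversarial random walks.* STOC 2023.
- [GK] P. Gács, J. Körner. *Common information is far less than mutual information.* Problems of Control and Information Theory 2 (1973).
- [HLW] S. Hoory, N. Linial, A. Wigderson. *Expander graphs and their applications.* Bull. Amer. Math. Soc. 43 (2006).
- [Ho] M. Horstein. *Sequential transmission using noiseless feedback.* IEEE Trans. Inform. Theory 9 (1963).
- [ILL] R. Impagliazzo, L. Levin, M. Luby. *Pseudo-random generation from one-way functions.* STOC 1989.
- [NZ] N. Nisan, D. Zuckerman. *Randomness is linear in space.* J. Comput. System Sci. 52 (1996).
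- [SV] M. Santha, U. Vazirani. *Generating quasi-random sequences from semi-random sources.* J. Comput. System Sci. 33 (1986).
- [W] H. Witsenhausen. *On sequences of pairs of dependent random variables.* SIAM J. Appl. Math. 28 (1975).
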